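\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\mathrm{var}}

\title{Classification of slope distributions in the KPZQ model \\ by envelope analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kardar-Parisi-Zhang equation with Quenched disorder (KPZQ), assuming only that the disorder is bounded. In every dimension, we prove that the space-time distribution of the slope has an exponentially bounded tail, uniformly in system size, observation time and surface tension. As a result, the short range exponents are $\alpha_q=\beta_q=1$ for all $q\ge1$, and growth paths have finite length. In $1+1$ dimensions we classify the slope distributions. Every quantile window has variance at most $\sigma^2=2\Omega/|\lambda|$, where $\Omega$ is the range of the disorder and $\lambda$ the nonlinearity. When the driving force exceeds the pinning forces, every centered distribution with this property is a limit of slope distributions. We obtain the optimal tail rates of the slope and of the neighbor-height differences in growth paths. Bounded quenched disorder therefore cannot produce the power-law tails of Ballistic Deposition with Power-law noise (BDP).
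\end{abstract}

\section{Introduction}
Growing rough surfaces are usually compared through the scaling of their width, $w\sim x^{\alpha}\Psi(t/x^{z})$, with roughness exponent $\alpha$ and growth exponent $\beta=\alpha/z$ \cite{BS}. The standard continuum description is the equation of Kardar, Parisi, and Zhang (KPZ) \cite{KPZ},
\begin{equation}
\partial_t h=\nu\Delta h+\frac{\lambda}{2}|\nabla h|^2+F(x,t). \label{eq:KPZ}
\end{equation}
Here $h$ is the height, $\nu$ the surface tension, $\lambda$ the nonlinearity, and $F$ the noise. Many experiments are rougher than this equation predicts for white noise. Two proposed explanations are quenched disorder (KPZQ) \cite{CHV} and power-law noise (BDP) \cite{Zhang}. They can give the same $\alpha$ and $\beta$.

Katsuragi and Honjo \cite{KH} separated the two models by simulation. The BDP model is multiaffine \cite{Bar}, with rough growth paths and power-law height differences. For the KPZQ model they observed mono-affinity, smooth growth paths and exponentially distributed height differences, and they traced the contrast to these distributions. A simulation cannot exclude a heavy tail that develops only in larger systems or at later times.

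Such a tail is a real possibility, because bounded noise does not keep slopes bounded. Khanin, Khmelev, and Sobolevski\u{\i} \cite{KKS} constructed bounded noise that produces slopes of order $\log T$ in time $T$. Table \ref{tab:known} lists the closest rigorous estimates for eq.\ (\ref{eq:KPZ}). To our knowledge, no estimate for general bounded noise controls all moments of the slope uniformly in size and time.

\begin{table}[h]
\begin{center}
\caption{Earlier estimates of the slope.}\label{tab:known}
\small
\begin{tabular}{llll}
\hline
Quantity & Setting & Result & Ref. \\
\hline\hline
Maximum & $\nu=0$; $F,\nabla F$ bounded & $O(\log T)$, order attained & \cite{KKS} \\
Moment $2+\varepsilon$ & $\nu=0$; general Hamiltonians & locally finite for some $\varepsilon>0$ & \cite{CPT} \\
All moments & $\nu>0$; torus & finite for fixed size and time & \cite{CG} \\
Second moment & line; Gaussian noise & bounded uniformly in time & \cite{DGR} \\
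\hline
\end{tabular}
\end{center}
\end{table}

Which distributions can bounded disorder actually produce? We show that the slope has a uniform exponential moment in every dimension (Theorem \ref{th:exp}). This gives short range mono-affinity and smooth growth paths (Theorem \ref{th:mono}). In $1+1$ dimensions we find the exact constraint on the slope distribution (Theorem \ref{th:class}) and the optimal tail of the neighbor-height differences (Theorem \ref{th:path}). The upper bounds hold for each realization of the disorder, whether the surface is pinned, critical or moving.

The next section describes the analysis methods, and \S\ref{sec:models} specifies the models. The theorems are stated and proved in \S\ref{sec:results}. In \S\ref{sec:discussion} we compare them with the simulations and explain their limits. The last section is a summary.

\section{Analysis methods}\label{sec:methods}
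The substrate is a $d$-dimensional torus of side $L$, and functions on it are regarded as periodic functions on $\mathbb{R}^d$. We write $\langle\cdot\rangle$ for the average over the torus and over $0\le t\le T$. We put $P(A)=\langle\one_A\rangle$ and $\|\cdot\|_q=\langle|\cdot|^q\rangle^{1/q}$.

Let $\delta h$ be $h$ minus its spatial mean. As in ref.\ \cite{KH}, the $q$-th order correlation function is
\begin{equation}
C_q(r,\tau)=\langle|\delta h(x+r,t+\tau)-\delta h(x,t)|^q\rangle .
\end{equation}
The exponents are defined by $C_q(r,0)\sim|r|^{q\alpha_q}$ as $r\to0$, and $C_q(0,\tau)\sim\tau^{q\beta_q}$ as $\tau\to0$. Mono-affinity means that they do not depend on $q$. A growth path is the curve $t\mapsto\delta h(x,t)$. Its neighbor-height difference at lag $\tau$ is
\begin{equation}
\eta_\tau=|\delta h(x,t+\tau)-\delta h(x,t)| .
\end{equation}

For $d=1$, the slope distribution is the distribution of $u=\partial_xh$ under $P$. We describe a distribution by its nondecreasing quantile function $Q$ on $(0,1)$. For an interval $I\subset(0,1)$, let $m_I$ and $\var_I$ be the mean and variance of $Q$ over $I$. We call the distribution {\it $\sigma$-admissible} if
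\begin{equation}
m_{(0,1)}=0\quad\text{and}\quad \var_I\le\sigma^2\ \text{ for every interval } I. \label{eq:adm}
\end{equation}
In other words, $Q$ has quadratic mean oscillation at most $\sigma$, in the sense of John and Nirenberg \cite{JN}.

Our main tool is an envelope that lies above the surface and has nearly constant steepness wherever it does not touch it. The volume between envelope and surface is initially zero and cannot become negative. The nonlinear term reduces this volume at a rate given by the variance of the slope under the envelope. The disorder can replenish it only at a bounded rate, so the variance is bounded.

For $d=1$ the envelope is that of Riesz's rising sun lemma. Its use for mean oscillation, and the enlargement of intervals in \S\ref{sec:class}, are due to Klemes and Korenovskii \cite{Klemes,Kor}. The converse combines Vasyunin's splitting lemma \cite{SV} with the standard lamination construction \cite{Muller}. Stolyarov and Zatitskiy \cite{SZ} used related splittings to realize distributions by functions of bounded mean oscillation. What is new here is the volume balance for eq.\ (\ref{eq:KPZ}) and its consequences.

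\section{Models}\label{sec:models}
\subsection{KPZQ model}
The KPZQ model is eq.\ (\ref{eq:KPZ}) with $\nu>0$, $\lambda\ne0$, flat initial data $h(x,0)=0$, and
\begin{equation}
F(x,t)=f+\eta(x,h(x,t)),
\end{equation}
where $f$ is the driving force. Replacing $h$ by $-h$ if necessary, we take $\lambda>0$. Our only assumption on the disorder is
\begin{equation}
a\le f+\eta\le b,\qquad\text{and we put}\quad \Omega=b-a>0,\quad \sigma=\sqrt{2\Omega/\lambda}.
\end{equation}
A solution is a continuous function, defined for $t\ge0$, whose derivatives $\partial_th$ and $D^2h$ are locally in $L^p$ for all $p<\infty$, and which satisfies the equation almost everywhere. It exists and is unique if $\eta$ is Lipschitz. For discontinuous $\eta$, our bounds apply to every solution. They use only $a\le F\le b$, so they also cover time-dependent bounded noise.

The Cole-Hopf transform $Z=e^{\lambda h/2\nu}$ solves $\partial_tZ=\nu\Delta Z+(\lambda/2\nu)FZ$. If $G$ is a centered Gaussian vector with variance $2\nu\tau$ in each coordinate, the maximum principle gives
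\begin{equation}
e^{\lambda a\tau/2\nu}\,\E Z(x+G,t)\le Z(x,t+\tau)\le e^{\lambda b\tau/2\nu}\,\E Z(x+G,t). \label{eq:heat}
\end{equation}

When estimating slopes, we may assume that $F$ is smooth and equals $a$ near $t=0$. Indeed, choose such functions $F_n$, with values in $[a,b]$, converging to $F$ almost everywhere. By linear parabolic theory \cite{LSU}, $Z_n\to Z$ in $W^{2,1}_p$ for every $p<\infty$ on bounded time intervals. By eq.\ (\ref{eq:heat}), the $Z_n$ are bounded away from zero there. Hence $h_n\to h$ and $\nabla h_n\to\nabla h$ uniformly, and the slope estimates below pass to the limit.

\subsection{BDP model}
The BDP model \cite{Zhang} is the lattice rule
\begin{equation}
h(x,t+1)=\max_{|y-x|\le1}\,[h(y,t)+\eta(y,t)],
\end{equation}
where the $\eta(y,t)$ are independent and exceed $s\ge1$ with probability $s^{-\mu}$. The choice $y=x$ gives $h(x,t+1)-h(x,t)\ge\eta(x,t)$. The increments of this model thus have at least a power-law tail, and their moments of order $q\ge\mu$ are infinite. We need nothing more about it.

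\section{Derivations and results}\label{sec:results}
\subsection{Exponential tail of the slope}
First, we treat an arbitrary dimension.

\begin{theorem}\label{th:exp}
There is $c>0$, depending only on $d$, such that every solution of the KPZQ model satisfies
\[
\bigl\langle\exp(c|\nabla h|/\sigma)\bigr\rangle\le2
\]
for all $L$, $T$ and $\nu$.
\end{theorem}

\begin{proof}
Subtract $at$ from $h$. Measure height, time and length in the units $2\nu/\lambda$, $2\nu/(\lambda\Omega)$ and $2\nu/\sqrt{\lambda\Omega}$. The unit of slope is then $\sigma/\sqrt2$, and
\[
\partial_th=\tfrac12\Delta h+\tfrac12|\nabla h|^2+F,\qquad 0\le F\le1,\qquad Z=e^h .
\]
We take $F$ smooth as above, and put $h=F=0$ for $t<0$. Note that $h\ge0$. All constants in this proof depend only on $d$.

\medskip\noindent{\it Step 1: removing the Laplacian.}
Let $\xi$ have a smooth symmetric density $\rho$, supported in the unit ball, with $J=\int|\nabla\rho|^2/\rho<\infty$. Define
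\[
H(x,t)=\E\,h(x+\xi,t),\qquad D(x,t)=\E\,|\nabla h(x+\xi,t)-\nabla H(x,t)|^2 .
\]
Since $\Delta H=-\int\nabla\rho(z)\cdot[\nabla h(x+z,t)-\nabla H(x,t)]\,dz$, we have $|\Delta H|\le\sqrt{JD}\le(J+D)/2$. Averaging the equation gives
\begin{equation}
\partial_tH\ge\tfrac12|\nabla H|^2+\tfrac14D-\tfrac14J. \label{eq:super}
\end{equation}
Integration along a straight line yields, for every $v\in\mathbb{R}^d$ and $\tau>0$,
\begin{equation}
H(x+v\tau,t-\tau)-H(x,t)\le\tau\left(\tfrac12|v|^2+\tfrac14J\right). \label{eq:line}
\end{equation}

Let $p_s$ be the Gaussian kernel with variance $s$ in each coordinate. It satisfies $p_1(y-z)\le2^{d/2}e^{|y-y'|^2/2}p_2(y'-z)$. Applying eq.\ (\ref{eq:heat}) twice from time $s-1$, we get the Harnack inequality $Z(y,s)\le e\,2^{d/2}e^{|y-y'|^2/2}Z(y',s+1)$. Take logarithms, replace $y'$ by $y'+\xi$, and average. This gives
\begin{equation}
h(y,s)\le H(y',s+1)+\tfrac12|y-y'|^2+K_1,\qquad K_1=d+2. \label{eq:harnack}
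\end{equation}

\medskip\noindent{\it Step 2: the envelope.}
Put $k=d+J/4$ and $V_0=2\sqrt{2k}+2$. For $V\ge V_0$, define
\begin{align*}
\mathcal{L}_V(v)&=\tfrac12|v|^2+\tfrac12(|v|-V)^2-d,\\
\tilde H(x,t)&=\sup_{\tau>0,\ v\in\mathbb{R}^d}\,[H(x+v\tau,t-\tau)-\tau\mathcal{L}_V(v)],
\end{align*}
and let $g=(\tilde H-H-k)_+$ and $E_V=\{g>0\}$. Since $\mathcal{L}_V\ge V^2/4-d>0$, we have $g=0$ for $t\le0$.

Write $\gamma=|v|-V$. By eq.\ (\ref{eq:line}), the bracket is at most $H(x,t)+\tau(k-\gamma^2/2)$. It can therefore exceed $H(x,t)+k$ only if
\begin{equation}
1<\tau\le t,\qquad|\gamma|<\sqrt{2k}, \label{eq:pairs}
\end{equation}
where $\tau\le t$ holds because $H$ vanishes at negative times. Thus $g$ is Lipschitz for $t\le T$, and on the open set $E_V$ the supremum is attained. Every maximizer satisfies $g+k\le k\tau$.

Hold the maximizing point $(x+v\tau,t-\tau)$ fixed and vary $(x,t)$. The resulting function touches $\tilde H$ from below. Hence, almost everywhere in $E_V$,
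\[
\nabla\tilde H=\nabla\mathcal{L}_V(v)=(V+2\gamma)\frac{v}{|v|},\qquad
\partial_t\tilde H=v\cdot\nabla\mathcal{L}_V-\mathcal{L}_V=\tfrac12|\nabla\tilde H|^2-\gamma^2+d .
\]
With eq.\ (\ref{eq:super}) and $\nabla H=\nabla\tilde H-\nabla g$, this gives
\begin{equation}
\partial_tg\le\nabla\tilde H\cdot\nabla g-\tfrac12|\nabla g|^2-\tfrac14D+k\quad\text{in }E_V. \label{eq:gap}
\end{equation}

The function $\mathcal{L}_V(v)-|v|^2$ is concave, so each touching function has spatial Hessian at least $-2/\tau$. A supremum of functions preserves a common lower bound on their Hessians. Since $\tau\ge(g+k)/k$ and $g$ is continuous, it follows that $\Delta\tilde H\ge-2dk/(g+k)$ as a measure on each time slice of $E_V$. Testing against $(g-\varepsilon)_+$ and letting $\varepsilon\to0$, we obtain $\langle\nabla\tilde H\cdot\nabla g\,\one_{E_V}\rangle\le2dk\,P(E_V)$.

Now average eq.\ (\ref{eq:gap}). We have $\langle\partial_tg\rangle\ge0$, and $\partial_tg=0$ almost everywhere outside $E_V$. Therefore
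\[
\bigl\langle(|\nabla g|^2+D)\one_{E_V}\bigr\rangle\le4(2d+1)k\,P(E_V).
\]
On $E_V$ we have $|\nabla g|^2+D=\E|\nabla h(x+\xi,t)-\nabla\tilde H(x,t)|^2$, and $|\nabla\tilde H|$ is within $2\sqrt{2k}$ of $V$. Hence, for a constant $K_2$,
\begin{equation}
\langle R_V\one_{E_V}\rangle\le K_2P(E_V),\qquad R_V(x,t)=\E\,(|\nabla h(x+\xi,t)|-V)^2. \label{eq:balance}
\end{equation}

\medskip\noindent{\it Step 3: nesting.}
Suppose $(0,t_0)\notin E_V$, and let $H_0=H(0,t_0)$. We claim that
\begin{equation}
h(y,t_0-\tau)\le B(y,\tau):=H_0+k+K_1+V|y|-\tfrac12V^2\tau-d(\tau-1) \label{eq:barrier}
\end{equation}
in the region $\tau\ge1$, $|y|\ge V\tau$.

For $|v|=V$ and $s\ge0$, the definition of $E_V$ gives $H(vs,t_0-s)\le H_0+k+s(V^2/2-d)$. Taking $s=\tau-1$ and using eq.\ (\ref{eq:harnack}) proves the claim on the boundary $|y|=V\tau$. Inside the region, with $t=t_0-\tau$,
\[
\partial_tB-\tfrac12\Delta B-\tfrac12|\nabla B|^2=d-\frac{(d-1)V}{2|y|}\ge1 .
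\]
Moreover $B\ge0$ in the region, so $B\ge h$ for $t\le0$, and $B\to\infty$ as $|y|\to\infty$. The comparison principle proves the claim.

Let $\tau\ge1$ and $|v|\ge V+1$. The unit ball around $v\tau$ lies in the region, and $V\,\E|v\tau+\xi|\le V|v|\tau+\frac12$. For every $V'$, eq.\ (\ref{eq:barrier}) then gives
\[
H(v\tau,t_0-\tau)-\tau\mathcal{L}_{V'}(v)\le H_0+k+K_1+d+\tfrac12-\tfrac12\tau(|v|-V)^2 .
\]
Fix a constant $K\ge\sqrt{2k}+\sqrt{2K_1+2d+1}$ with $K^2\ge8K_2$, and take $V'=V+K$. For every pair allowed by eq.\ (\ref{eq:pairs}) at level $V'$, the right side is at most $H_0+k$. So $(0,t_0)\notin E_{V+K}$. By translation, $E_{V+K}\subset E_V$.

Pointwise, $K^2\le2R_V+2R_{V+K}$. Integrating over $E_{V+K}$ and using eq.\ (\ref{eq:balance}) at both levels, we find
\[
K^2P(E_{V+K})\le4K_2P(E_V),\qquad\text{so}\qquad P(E_{V+K})\le\tfrac12P(E_V).
\]
Let $S(x,t)$ be the first number $V$ in the sequence $V_0+nK$ for which $(x,t)\notin E_V$. Then $P(S>V_0+nK)\le2^{-n}$. Thus $\|S\|_q\le Cq$ for $q\ge1$.

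\medskip\noindent{\it Step 4: return to the slope.}
Fix $(x,t)$ and let $V=S(x,t)$. Use eq.\ (\ref{eq:barrier}) with $\tau=1$ for $|z|\ge V$, and eq.\ (\ref{eq:harnack}) for $|z|\le V$. We obtain
\begin{equation}
h(x+z,t-1)\le H(x,t)+V|z|+\tfrac12V^2+C\quad\text{for all }z. \label{eq:past}
\end{equation}
Duhamel's formula reads
\[
\nabla Z(t)=\nabla p_1*Z(t-1)+\int_0^1\nabla p_s*(FZ)(t-s)\,ds .
\]
Here $Z(t-s)\le e\,p_{1-s}*Z(t-1)$. The mean and variance of the Brownian bridge give $(|\nabla p_s|*p_{1-s})(z)\le(|z|+\sqrt{d/s})\,p_1(z)$.

Let $\pi$ be the probability measure with density proportional to $p_1(z)Z(x+z,t-1)$, and let $m=\int|z|\,d\pi$. By eq.\ (\ref{eq:heat}), the normalizing constant lies between $Z(x,t)/e$ and $Z(x,t)$. Hence $|\nabla h(x,t)|\le C(1+m)$. Jensen's inequality and eq.\ (\ref{eq:past}) give
\[
e^{m^2/4}\le\int e^{|z|^2/4}\,d\pi\le\exp\bigl(H(x,t)-h(x,t)+CV^2\bigr).
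\]
Therefore $|\nabla h|\le C(S+|H-h|^{1/2})$, an estimate in the spirit of Hamilton's \cite{Ham}.

Since $\|H-h\|_q\le\|\nabla h\|_q<\infty$, we get $\|\nabla h\|_q\le Cq+C\|\nabla h\|_q^{1/2}$, and so $\|\nabla h\|_q\le C'q$. Summing the exponential series proves the theorem.
\end{proof}

\subsection{Mono-affinity and smooth growth paths}
Next, we turn to the correlation functions.

\begin{theorem}\label{th:mono}
Let $q\ge1$, let $n$ be a unit vector, $r>0$ and $0<\tau\le T$. There are constants $C=C(d)$ and $K=K(d,q)$ such that
\begin{gather*}
C_q(rn,0)^{1/q}\le Cq\,\sigma r,\qquad C_q(0,\tau)^{1/q}\le K\Omega\tau,\\
\Bigl|C_q(rn,0)^{1/q}-r\,\|n\cdot\nabla h\|_q\Bigr|\le K\frac{\Omega}{\nu}\,r^2 .
\end{gather*}
If $n\cdot\nabla h$ does not vanish identically for $t\le T$, then $\alpha_q=\beta_q=1$ for every $q\ge1$, with $\alpha_q$ measured along $n$. Almost every growth path has finite length on $[0,T]$, and hence box-count dimension $1$.
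\end{theorem}

\begin{proof}
The first bound follows from Theorem \ref{th:exp} by integrating along the segment from $x$ to $x+rn$.

The function $h-at$ vanishes initially and solves the heat equation with source $\frac\lambda2|\nabla h|^2+F-a$. By Theorem \ref{th:exp}, this source has norm at most $Cq^2\Omega$. We use the parabolic Calder\'on-Zygmund inequality \cite{LSU}: for $1<q<\infty$ and $\varphi(\cdot,0)=0$,
\[
\|\partial_t\varphi\|_q+\nu\|D^2\varphi\|_q\le K(d,q)\,\|\partial_t\varphi-\nu\Delta\varphi\|_q .
\]
On $\mathbb{R}^d\times(0,T)$, scaling shows that its constant is independent of $\nu$ and $T$. It transfers to every torus with the same constant, by cutting off the periodic function at a distance that tends to infinity. Consequently
\[
\|\partial_t\delta h\|_q+\nu\|D^2h\|_q\le K\Omega ,
\]
where the case $q=1$ follows from $q=2$.

Applying this bound on $[0,2T]$ and integrating in time gives the second inequality. Taylor's formula in space gives the third. Finally, $C_q(0,\tau)^{1/q}/\tau\to\|\partial_t\delta h\|_q$ as $\tau\to0$. This limit is positive unless the surface stays flat. It is finite, so almost every growth path is absolutely continuous.
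\end{proof}

\subsection{Classification of slope distributions}\label{sec:class}
From now on $d=1$. In addition to $u=\partial_xh$, we consider the steepest upward chord,
\[
U(x,t)=\sup_{y\ne x}\frac{h(y,t)-h(x,t)}{|y-x|}\ \ge\ |u(x,t)| .
\]

\begin{theorem}\label{th:class}
{\rm(i)} For every $L$, $T$, $\nu$ and every realization of the disorder, the slope distribution is $\sigma$-admissible, and
\begin{equation}
P(|u|>s)\le P(U>s)\le4e^{-s/\sigma}\qquad(s>0). \label{eq:tail}
\end{equation}
{\rm(ii)} Fix $\nu,\lambda>0$, $f$, and $0\le a<b$. Every $\sigma$-admissible distribution is a weak limit of slope distributions of the KPZQ model, for a sequence of sizes, times and Lipschitz disorders with $a\le f+\eta\le b$.
\end{theorem}

By eq.\ (\ref{eq:tail}), admissibility passes to weak limits of slope distributions. So for $a\ge0$ these limits are exactly the admissible distributions.

The centered exponential distribution,
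\begin{equation}
Q(p)=\sigma\,[-\log(1-p)-1], \label{eq:explaw}
\end{equation}
is admissible. Indeed, each of its windows is a shifted exponential, truncated to some length $2y\sigma\le\infty$, with variance $\sigma^2(1-y^2/\sinh^2y)$. Hence the rate $1/\sigma$ in eq.\ (\ref{eq:tail}) cannot be improved.

\begin{proof}[Proof of (i)]
Take $F$ smooth and fix $M>0$. Define
\[
\tilde h(x,t)=\max_{s\ge0}\,[h(x+s,t)-Ms],\qquad g=\tilde h-h,\qquad A_M=\{g>0\}.
\]
The function $g$ is Lipschitz, nonnegative, and zero at $t=0$. The set $A_M$ contains $\{u>M\}$ and decreases with $M$.

At a fixed time, $A_M$ omits the highest points of the surface, so its components are bounded intervals $(x_1,x_2)$. For $x$ in such an interval, any maximizer of $\phi(y)=h(y,t)-My$ over $y\ge x$ lies outside $A_M$. Also $x_2\notin A_M$. Therefore $x_2$ is itself a maximizer, and $\phi(x)<\phi(x_2)$. Since $x_1\notin A_M$, we have $\phi(x_1)=\phi(x_2)$. It follows that
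\[
\int_{x_1}^{x_2}(u-M)\,dx=0,\qquad u(x_1)\le M=u(x_2),\qquad\partial_x^2h(x_2)\le0 .
\]
Wherever $\partial_t\tilde h$ exists in the interval, it equals $\partial_th(x_2,t)\le\lambda M^2/2+b$. Thus, for almost every $t$,
\begin{align*}
\int_{x_1}^{x_2}\partial_tg\,dx&\le\int_{x_1}^{x_2}\Bigl[\Omega+\frac\lambda2(M^2-u^2)\Bigr]dx-\nu\,[u(x_2)-u(x_1)]\\
&\le\int_{x_1}^{x_2}\Bigl[\Omega-\frac\lambda2(u-M)^2\Bigr]dx .
\end{align*}
Sum over the components, integrate in time, and use $\langle\partial_tg\rangle\ge0$. We obtain the basic relations
\begin{equation}
\langle(u-M)\one_{A_M}\rangle=0,\qquad\langle(u-M)^2\one_{A_M}\rangle\le\sigma^2P(A_M). \label{eq:sun}
\end{equation}

{\it The tail.} Put $W(M)=\langle[(u-M)^2+\sigma^2]\one_{A_M}\rangle$. Then $\sigma^2P(A_M)\le W(M)\le2\sigma^2P(A_M)$. Let $M'=M+\varepsilon$ and $A'=A_M\setminus A_{M'}$. The first relation in eq.\ (\ref{eq:sun}), at both levels, gives $\langle(M-u)\one_{A'}\rangle=\varepsilon P(A_{M'})$. Since $u$ has mean $M'$ on $A_{M'}$,
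\[
W(M)-W(M')\ge\langle[(u-M)^2+\sigma^2]\one_{A'}\rangle\ge2\sigma\varepsilon P(A_{M'})\ge\frac\varepsilon\sigma W(M') .
\]
Iterating with $\varepsilon\to0$, from a level tending to zero, we get $W(M)\le2\sigma^2e^{-M/\sigma}$. Thus $P(A_M)\le2e^{-M/\sigma}$. The set $\{U>M\}$ is the union of $A_M$ and the corresponding set for leftward chords. This proves eq.\ (\ref{eq:tail}).

{\it Admissibility.} The mean slope is zero by periodicity. We may assume that $Q$ is not constant. First let $I=(p,1)$ with $p>0$. Put $M=m_I>0$ and $u_0=\inf_IQ$. If $u_0=M$, then $\var_I=0$. Otherwise choose $\ell$ so that
\[
\Lambda(u)=(u-M)^2+\ell(u-M)-\sigma^2
\]
vanishes at $u_0$. Then $\Lambda\ge0$ below $u_0$, and $\Lambda\le0$ on $[u_0,M]$. Because $A_M\supset\{u>M\}$, eq.\ (\ref{eq:sun}) gives
\[
|I|\,(\var_I-\sigma^2)=\langle\Lambda(u)\one_{\{u>u_0\}}\rangle\le\langle\Lambda(u)\one_{A_M}\rangle\le0 .
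\]
The case $p=0$ follows by continuity. The intervals $(0,p)$ are handled by the reflection $x\to-x$.

For a general interval $I$, we may assume $m_I\ge0$ by the same reflection. The mean over $(p,1)$ is continuous in $p$. It is zero at $p=0$, and at least $m_I$ when $p$ is the left end of $I$. So some $I'=(p,1)\supset I$ has $m_{I'}=m_I$. Let $u_0$ and $u_1$ be the infimum and supremum of $Q$ on $I$. The product $(Q-u_0)(Q-u_1)$ is nonpositive on $I$ and nonnegative outside $I$. Its average over $I'$ is therefore at least its average over $I$. Since the means agree, $\var_I\le\var_{I'}\le\sigma^2$.
\end{proof}

\begin{proof}[Proof of (ii)]
Multiplying $Q$ by a number slightly less than one, we may assume $\var_I\le\sigma_0^2<\sigma^2$ for all $I$. Choose $a_0>a$ with $a_0+\lambda\sigma_0^2/2<b$. Consider the open strip and the points
\[
\mathcal{S}=\Bigl\{(p,r):a<r-\frac\lambda2p^2<b\Bigr\},\qquad z_I=\Bigl(m_I,\ a_0+\frac\lambda2(\var_I+m_I^2)\Bigr)\in\mathcal{S}.
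\]
If $I$ is cut into a left part $I_1$ and a right part $I_2$, with $|I_1|=\theta|I|$, then $z_I=\theta z_{I_1}+(1-\theta)z_{I_2}$.

{\it Splitting.} Following ref.\ \cite{SV}, we show that $\theta$ can be chosen, uniformly away from $0$ and $1$, so that the segment $[z_{I_1},z_{I_2}]$ lies in $\mathcal{S}$. The region above the lower parabola is convex. So we need only avoid the closed convex set $\mathcal{K}=\{r-\lambda p^2/2\ge b\}$.

From $\var_I\ge\theta(1-\theta)(m_{I_1}-m_{I_2})^2$ we get $(m_{I_2}-m_I)^2\le\sigma^2\theta/(1-\theta)$. On a segment of horizontal extent $\Delta p$, the function $r-\lambda p^2/2$ exceeds its larger end value by at most $\lambda(\Delta p)^2/8$. Hence there is $\theta_0\in(0,\frac12)$, independent of $I$, such that $[z_I,z_{I_2}]$ avoids $\mathcal{K}$ when $\theta=\theta_0$. Likewise $[z_{I_1},z_I]$ avoids $\mathcal{K}$ when $\theta=1-\theta_0$.

For $j=1,2$, let $\Theta_j$ be the set of $\theta\in[\theta_0,1-\theta_0]$ for which $[z_I,z_{I_j}]$ meets $\mathcal{K}$. These sets are closed. They are disjoint, because $\mathcal{K}$ is convex and $z_I\notin\mathcal{K}$. Neither is the whole interval. By connectedness, some $\theta$ belongs to neither, as required.

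Split repeatedly, starting from $(0,1)$, and stop on any interval where $Q$ is constant. Let $Q_n$ equal $m_I$ on each interval $I$ present after $n$ rounds. The intervals still being split have length at most $(1-\theta_0)^n$. Hence $Q_n\to Q$ almost everywhere.

{\it Lamination.} Write $z_{(0,1)}=(0,r_0)$, and start from $\psi(x,t)=r_0t$ on the unit circle. Suppose $(\partial_x\psi,\partial_t\psi)=z_I$ on an open set $O\subset(0,1)^2$, and that $I$ is split as above. Put $\zeta=(\zeta_1,\zeta_2)=z_{I_1}-z_{I_2}$. Since $Q$ is monotone and not constant on $I$, we have $\zeta_1\ne0$. Add to $\psi$ the function
\[
N^{-1}\chi(x,t)\,\Phi\bigl(N(\zeta_1x+\zeta_2t)\bigr).
\]
Here $\chi\in C_c^\infty(O)$ takes values in $[0,1]$ and equals $1$ on nearly all of $O$. The function $\Phi$ is smooth and periodic, with $-\theta\le\Phi'\le1-\theta$. We choose it so that $\Phi'=1-\theta$ on a fraction nearly $\theta$ of each period, and $\Phi'=-\theta$ on a fraction nearly $1-\theta$.

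The new gradient is $z_I+\chi\Phi'\zeta+O(1/N)$, which lies in $\mathcal{S}$ for large $N$. It equals $z_{I_1}$ and $z_{I_2}$ on open sets whose measures are as close as we wish to $\theta|O|$ and $(1-\theta)|O|$. Integration by parts in $x$ shows that $\int\partial_t\psi\,dx$ changes by $O(1/N)$, uniformly in $t$.

After $n$ rounds we have a smooth $\psi$ that equals $r_0t$ near $t=0$ and for $t\ge1$. Its gradient lies in a compact subset of $\mathcal{S}$. The distribution of $\partial_x\psi$ on the unit square is arbitrarily close to that of $Q_n$. Since $r_0<b$, we can also arrange
\begin{equation}
\int_0^1\partial_t\psi\,dx<b\quad\text{for all }t. \label{eq:meanspeed}
\end{equation}

{\it The disorder.} Let $L=T=R$ and $h(x,t)=R\,\psi(x/R,t/R)$. Then $\partial_x^2h=O(1/R)$. For large $R$, the function
\[
F=\partial_th-\nu\partial_x^2h-\frac\lambda2(\partial_xh)^2
\]
therefore takes values in $(a,b)$. Because $a\ge0$, the velocity $\partial_th$ is bounded below by a positive constant. So $(x,t)\mapsto(x,h(x,t))$ is a diffeomorphism onto $\{h\ge0\}$. Define $f+\eta(x,h(x,t))=F(x,t)$, and $f+\eta=r_0$ for $h<0$. This disorder is Lipschitz, and $h$ is the corresponding solution. Its slope distribution is that of $\partial_x\psi$.
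\end{proof}

\subsection{Neighbor-height differences}
Finally, we consider the quantity whose histogram was measured in ref.\ \cite{KH}.

\begin{theorem}\label{th:path}
Let $d=1$ and $\tau>0$. For every $c<1$,
\[
\Bigl\langle\exp\Bigl(c\sqrt{\eta_\tau/(\Omega\tau)}\Bigr)\Bigr\rangle\le K ,
\]
where $K$ depends only on $c$ and $\nu/(\lambda\Omega\tau)$. If $a\ge0$ and $c\ge1$, no bound that is independent of $L$, $T$ and the disorder holds.
\end{theorem}

\begin{proof}
Put $X=h(x,t+\tau)-h(x,t)-a\tau$. We have $h(x+G,t)\le h(x,t)+U|G|$ and $\E e^{s|G|}\le2e^{\nu\tau s^2}$. The upper bound in eq.\ (\ref{eq:heat}) thus gives
\[
X\le\Omega\tau\Bigl(1+\frac{U^2}{\sigma^2}\Bigr)+\frac{2\nu}{\lambda}\log2 .
\]
The lower bound and Jensen's inequality give
\[
X\ge-Y,\qquad Y=\E\Bigl[\,|G|\int_0^1|u(x+sG,t)|\,ds\Bigr].
\]
The function $Y$ is a weighted average of translates of $|u|$, with total weight at most $\sqrt{2\nu\tau}$. By eq.\ (\ref{eq:tail}) and Jensen's inequality, $\langle\exp(Y/(2\sigma\sqrt{2\nu\tau}))\rangle\le5$. In particular, $\sqrt{Y/(\Omega\tau)}$ has exponential moments of all orders, bounded in terms of $\nu/(\lambda\Omega\tau)$.

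Let $\bar X$ be the spatial mean of $X$. Integrating the equation shows that $\bar X\ge0$. Therefore
\[
\eta_\tau=|X-\bar X|\le\max(X_+,\bar X)+Y .
\]
We may assume $c>0$, and choose $c<c'<1$. The function $\Gamma(s)=\cosh(c'\sqrt{s/(\Omega\tau)})$ is increasing and convex for $s\ge0$. By eq.\ (\ref{eq:tail}), $\langle\Gamma(X_+)\rangle$ is bounded. By Jensen's inequality, $\langle\Gamma(\bar X)\rangle\le\langle\Gamma(X_+)\rangle$. H\"older's inequality now proves the first assertion.

For the second, apply the construction of Theorem \ref{th:class}(ii) to eq.\ (\ref{eq:explaw}). Keep $\psi$ fixed and let $R\to\infty$. At the point $(Rx,Rt)$, the ratio $\eta_\tau/\tau$ converges uniformly to $|\partial_t\psi-\int\partial_t\psi\,dx|$. By eq.\ (\ref{eq:meanspeed}) and the definition of $\mathcal{S}$, this limit is at least $\Omega[(\partial_x\psi)^2/\sigma^2-1]$. Hence
\[
\sqrt{\eta_\tau/(\Omega\tau)}\ge|\partial_x\psi|/\sigma-1-o(1).
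\]
The mean of $e^{|u|/\sigma}$ is infinite under eq.\ (\ref{eq:explaw}). The averages are thus unbounded as the distribution of $\partial_x\psi$ approaches it.
\end{proof}

\section{Discussion}\label{sec:discussion}
The upper bounds hold realization by realization, so the moment and tail bounds also hold after any ensemble average. No choice of bounded disorder, however correlated, can produce a power-law tail of slopes or of neighbor-height differences, even in the limit of large $L$ and $T$. The BDP model has such a tail at every step. The distinction proposed in ref.\ \cite{KH} is therefore not a finite size effect. Theorem \ref{th:mono} also accounts for the value $\beta_q=1$, which was found there from $C_q$ and differs from the growth exponent of the width.

Theorem \ref{th:exp} complements the result of ref.\ \cite{KKS}. Large slopes can occur, but they occupy an exponentially small fraction of space-time. It also shows that the time-averaged moments of the local slope never grow with $L$ or $T$. This excludes anomalous roughening of the local slope for every $\lambda\ne0$, including at the depinning threshold. The scale $\sigma$ diverges as $\lambda\to0$, in agreement with the anomalous scaling reported for $\lambda=0$ \cite{LR}.

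Theorem \ref{th:class} provides a test with no fitted exponent. If some quantile window of the measured slopes has variance above $2\Omega/|\lambda|$, the data cannot come from this model with disorder range $\Omega$. The exponential distribution is the borderline case in which all upper tails attain this variance.

Several limits of these results should be stated. Our $\alpha_q$ is defined by the limit $r\to0$. We do not derive the value $0.75$ observed near depinning at intermediate distances, nor mono-affinity in that range. We treat the continuum equation, and not the finite difference scheme used in the simulations. All averages include time, and we make no claim about a single instant.

For $\eta_\tau$, the optimal general bound is stretched exponential, because the velocity is quadratic in the slope. The purely exponential histogram of ref.\ \cite{KH} is compatible with this bound. Whether it persists in the far tail for independent disorder is not settled here. The optimal rate for $d\ge2$ also remains open. So does the exact class of slope distributions for $a<0$, where the surface may visit the same disorder more than once.

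\section{Concluding remarks}
We applied an envelope analysis to the KPZQ model with bounded disorder. In every dimension, the slope has an exponential moment that is uniform in size, time and surface tension. The surface is mono-affine at short range, and its growth paths have finite length. In $1+1$ dimensions, the variance of every quantile window of the slope is at most $2\Omega/|\lambda|$. For a sufficiently strong driving force, this and zero mean are the only constraints. The optimal tail exponents are $s\sqrt{|\lambda|/(2\Omega)}$ for the slope and $\sqrt{s/(\Omega\tau)}$ for the neighbor-height difference. Both separate the KPZQ model from the BDP model.

\end{document}
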